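# Complete toric varieties homogeneous in codimension one: a classification in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arzhantsev and Shakhmatov classified the complete toric varieties of dimension at most three whose automorphism group has an open orbit with no divisor in its complement. We classify such varieties in every dimension by combinatorial data, and we decide which of them are smooth, projective or uniform. We deduce explicit lists in dimensions four and five, and in the smooth case up to dimension six. The first non-projective examples have dimension six. The first smooth non-projective example has dimension seven and is unique.

## 1. Introduction and results

We work over an algebraically closed field of characteristic zero. A variety $X$ is *homogeneous in codimension $q$* if $\operatorname{Aut}(X)$ has an open orbit whose complement has codimension at least $q+1$. It is *uniform* if $\operatorname{Aut}(X)$ is transitive on the smooth locus.

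By an *H-variety* we mean a complete toric variety of positive dimension that is homogeneous in codimension one. Uniform toric varieties are homogeneous in codimension one. Throughout, $n=\dim X$, $r=\operatorname{rk}\operatorname{Cl}(X)$ and $\mathbb N=\{0,1,2,\dots\}$.

### Previous results

Bazhov [Baz] proved that the homogeneous complete toric varieties are the products of projective spaces. Arzhantsev and Shakhmatov [AS, Proposition 1 and Theorem 1] listed the H-varieties with $n\le3$ and determined the uniform and the smooth ones. All varieties in their list are projective.

In arbitrary dimension they gave criteria for a given fan to define an H-variety or a uniform variety. They also proved $r\le n$ and found the classes of the invariant divisors when $r\ge n-1$. Their Problem 1, due to Kuznetsov, asks for a classification of all smooth H-varieties. I know of no earlier classification in any dimension $n\ge4$, even in the smooth case.

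### All dimensions

A *marked fan* $\mathcal M$ consists of a complete fan $\Delta$ in a lattice $\Lambda$ of rank $d\ge0$, a nonempty finite family $(v_i)_{i\in I}$ in $\Lambda$, and a subset $U\subseteq I$. We require that $v_i\neq0$ for $i\in U$, and that every ray of $\Delta$ contains some $v_i$ with $i\in U$. The vectors need not be distinct or primitive.

- The *cells* of $\mathcal M$ are the sets $C_\sigma=\{i\in U: v_i\in\sigma\}$ for $\sigma\in\Delta$.
- An index $i$ is *simple* if $\{i\}$ is a cell and $v_i$ is primitive.
- A *root* of $i$ is a form $u\in\Lambda^*$ with $u(v_i)=-1$ and $u(v_j)\ge0$ for all $j\in I\setminus\{i\}$.
- $\mathcal M$ is *reduced* if no two roots are opposite.

A *datum* is a reduced marked fan together with integers $\mu_i\ge1$ such that $\mu_i\ge2$ for every rootless $i$. An isomorphism of data is a lattice isomorphism and a bijection of index sets preserving all this structure.

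Let $N$ be the lattice generated by $\Lambda$ and symbols $p_{ij}$ ($i\in I$, $1\le j\le\mu_i$), subject to
$$p_{i1}+\dots+p_{i\mu_i}=v_i .$$
Let $E$ be the set of all pairs $(i,j)$, and let $E_i$ be the block of pairs with first entry $i$. For $F\subseteq E$ put $\overline F=\{i:E_i\subseteq F\}$. Define
$$\Sigma(\mathcal M,\mu)=\{\operatorname{cone}(p_{ij}:(i,j)\in F)\ :\ \overline F\text{ is a cell}\}.$$

**Theorem A.** *The set $\Sigma(\mathcal M,\mu)$ is the fan of an H-variety $X$. This gives a bijection between isomorphism classes of data and isomorphism classes of H-varieties. Call $Y=X_\Delta$ the core of $X$. Then:*

1. *$n=d+\sum_i(\mu_i-1)$ and $|I|=d+r\le n$.*
2. *$X$ is smooth if and only if $Y$ is smooth and every $i\in U$ is simple.*
3. *$X$ is projective if and only if $Y$ is projective.*
4. *$X$ is uniform if and only if every simple index has a root.*
5. *The codimension of the complement of the open $\operatorname{Aut}(X)$-orbit is the minimum of $\dim\sigma+\sum_{i\in C_\sigma}(\mu_i-1)$ over the cells $C_\sigma$ containing a rootless index. For smooth $X$ it is $\min\{\mu_i: i\in U\text{ rootless}\}$. Here $\min\emptyset=\infty$.*

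For example, $d=0$ gives the products of projective spaces. For $\Lambda=\mathbb Z$, $v=(1,-a,-b)$ and $\mu=(1,2,2)$, the three possible sets $U$ give the threefolds $Y'(a,b)$, $Y''(a,b)$ and $Y(a,b)$ of [AS].

### Dimensions four and five

The *degrees* of a toric variety are the classes of its invariant prime divisors. We write $\operatorname{cone}^\circ$ for the set of strictly positive rational combinations of a family of vectors, with $\operatorname{cone}^\circ(\emptyset)=\{0\}$.

A *degree datum* consists of three items.

- A subgroup $R\subset\mathbb Z^k$, with $k\ge1$, such that the positive entries of every nonzero element of $R$ sum to at least $2$. Put $c=\operatorname{rk}R$, and let $h_1,\dots,h_k$ be the standard generators of $A=\mathbb Z^k/R$.
- A multiset $w_1,\dots,w_s$, with $s\ge0$, of nonzero elements of $\sum\mathbb Nh_i$.
- A *chamber*. This is an equivalence class of points $\theta\in\operatorname{cone}^\circ(h_1,\dots,h_k)\subset A_{\mathbb Q}$. Two points are equivalent if they lie in the same sets $\operatorname{cone}^\circ(B)$, $B\subseteq\{h_1,\dots,h_k,w_1,\dots,w_s\}$. Chambers need not be full-dimensional.

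To it we attach the toric variety with class group $A$, degrees
$$h_1,h_1,\dots,h_k,h_k,\ w_1,\dots,w_s,$$
and ample class $\theta$. Its fan is given by Lemma 3 below.

Let $\delta_i$ be the gcd of the $i$-th coordinates of the elements of $R$ and of those $w_j$ that differ from $h_i$.

**Theorem B.**

1. *Projective H-varieties, up to isomorphism, correspond bijectively to degree data, up to permutation of $h_1,\dots,h_k$. We have $r=k-c$ and $n=r+2c+s$.*
2. *Such a variety is non-uniform if and only if, for some $i$, we have $\delta_i=1$ and $\theta\in\operatorname{cone}^\circ(\text{degrees different from }h_i)$.*
3. *Every H-variety of dimension at most $5$ is projective. Those of dimension $4$ are exactly rows 1–6 of the table below. Those of dimension $5$ are exactly rows 1–9.*

In the table all coefficients $x,y,z$ lie in $\mathbb N$, and all $w_j$ are nonzero.

| Row | $(r,c,s)$ | Relations $R$ | $w_1,\dots,w_s$ | Chamber |
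|---|---|---|---|---|
| 1 | $(1,0,n-1)$ | none | positive integers | unique; $X=\mathbb P(1,1,w_1,\dots,w_{n-1})$ |
| 2 | $(1,1,n-3)$ | $\alpha h_1=\beta h_2$ with $\alpha,\beta\ge2$ | $x_jh_1+y_jh_2$ with $y_j<\beta$ | unique |
| 3 | $(2,0,n-2)$ | none | any vectors in $\mathbb N^2$ | see (a) |
| 4 | $(n-2,1,0)$ | $\sum_{i=1}^{n-1}\ell_ih_i=0$ with $\sum_{\ell_i>0}\ell_i\ge2$ and $\sum_{\ell_i<0}\ell_i\le-2$ | none | see (b) |
| 5 | $(n-1,0,1)$ | none | $\sum x_ih_i$ | see (c) |
| 6 | $(n,0,0)$ | none | none | unique; $X=(\mathbb P^1)^n$ |
| 7 | $(1,2,0)$ | see (d) | none | unique |
| 8 | $(2,1,1)$ | $\alpha h_1+\beta h_2=\gamma h_3$ with $\alpha\ge\beta\ge0$, $\alpha+\beta\ge2$, $\gamma\ge2$ | $xh_1+yh_2+zh_3$ with $z<\gamma$ | see (a) |
| 9 | $(3,0,2)$ | none | any vectors in $\mathbb N^3$ | see (e) |

(a) The chamber is an interior ray through a degree, or an open sector between consecutive rays through degrees.

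(b) The chamber is $\operatorname{cone}^\circ(h_i:i\notin J_+)\cap\operatorname{cone}^\circ(h_i:i\notin J_-)$, for any nonempty sets $J_\pm\subseteq\{i:\pm\ell_i>0\}$.

(c) The chamber is $\operatorname{cone}^\circ(w_1,\,h_i:i\notin J)$, for any nonempty $J\subseteq\{i:x_i>0\}$.

(d) $R$ is a finite-index subgroup of $(\alpha,\beta,\gamma)^\perp\subset\mathbb Z^3$, where $\alpha,\beta,\gamma$ are positive integers with gcd $1$. It must avoid the finitely many vectors of $(\alpha,\beta,\gamma)^\perp$ that have one entry $1$ and two nonpositive entries.

(e) In the triangular cross-section of $\mathbb Q^3_{\ge0}$, draw all segments joining degrees. The chamber is the cone over an interior vertex, an open interior edge or an open region of this diagram.

Part 2 is easy to apply to each row. When $r=1$, the variety is non-uniform exactly when some $\delta_i=1$. In row 4 it is non-uniform exactly when $J_+$ or $J_-$ is a singleton $\{i\}$ with $\ell_i=\pm1$. In row 5 it is non-uniform exactly when $J=\{i\}$, $x_i=1$ and $w_1\ne h_i$.

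### The smooth case

By Theorem A(2), a smooth H-variety is given by a smooth complete toric variety $Y$, a list of additional lattice vectors, and multiplicities. The ray generators of $Y$ are indexed by $U$, and the additional vectors by $I\setminus U$. Altogether there are at most $n$ vectors.

This answers Kuznetsov's problem in terms of the core. Part 1 of the next theorem shows that an arbitrary smooth complete fan cannot be eliminated from the answer. Part 2 gives explicit lists.

We write $\mathbb P(\mathcal E)$ for the bundle of lines in $\mathcal E$. A *tower* is a variety obtained from a point by repeatedly taking $\mathbb P(L_0\oplus\dots\oplus L_e)$, where $e\ge1$ and the $L_j$ are line bundles. We order line bundles by $L\le L'$ if $L^{-1}\otimes L'$ has a nonzero section.

**Theorem C.**

1. *There is an injection from isomorphism classes of smooth complete toric varieties of positive dimension to isomorphism classes of smooth H-varieties. It preserves the Picard number, projectivity and non-projectivity.*
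2. *The varieties (T), (P) and (S) below are smooth H-varieties. Every smooth H-variety with $r\le3$ or $r\ge n-2$ is one of them. In particular, this holds whenever $n\le6$.*

**(T)** Towers in which, at every step, each minimal element among $L_0,\dots,L_e$ occurs at least twice.

**(P)** The following degree data with $k=3$ and $R=0$. For $j\ge0$ put $g_j=\lceil j/2\rceil h_1+\lfloor j/2\rfloor h_2+h_3$. Choose $w_1,\dots,w_{n-3}$, with repetitions allowed, from
$$\{h_1,\ h_2,\ h_1+h_2,\ g_0,\ g_1,\ g_2,\dots\},$$
so that $h_1+h_2$ and some $g_j$ with $j$ odd both occur. Take $\theta=(T+\frac12)h_1+Th_2+h_3$ with $T\gg0$.

**(S)** The following data with $\Lambda=\mathbb Z^2$. Take the complete fan with rays $(1,0),(0,1),(-1,0),(-b,-1)$, where $b\ge0$. Obtain $\Delta$ by a nontrivial smooth subdivision of $\operatorname{cone}((-1,0),(-b,-1))$. Take any additional vectors in $\mathbb Z^2_{\le0}$. Put $\mu=1$ on $(1,0)$ and $(0,1)$, and $\mu=2$ on all other vectors.

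For example, write $B[L_1,\dots,L_t]=\mathbb P_B(\mathcal O\oplus\mathcal O\oplus L_1\oplus\dots\oplus L_t)$. Let $L,L',L''$ denote arbitrary line bundles with a nonzero section. The smooth H-fourfolds are
$$\mathbb P^4,\quad(\mathbb P^1)^4,\quad\mathbb P^1[L,L'],\quad\mathbb P^2[L],\quad(\mathbb P^1)^2[L].$$
The smooth H-fivefolds are:

- $\mathbb P^5$, $(\mathbb P^1)^5$, $\mathbb P^1[L,L',L'']$, $\mathbb P^2[L,L']$ and $\mathbb P^3[L]$;
- $(\mathbb P^1)^2[L,L']$, $(\mathbb P^1[L])[L']$ and $(\mathbb P^1)^3[L]$;
- $(\mathbb P^1)^2[\mathcal O(a,-b),\mathcal O(a,-b)]$ with $a,b\ge1$;
- one series of non-towers, namely (P) with $w_1=h_1+h_2$ and $w_2=g_{2b+1}$, $b\ge0$.

I do not give an explicit list for $n\ge7$. For $n\le8$ the core has at most eight rays, so it is covered by the known classifications [Oda, Kl, Bat, CJV].

### Sharp thresholds

**Theorem D.**

1. *There is a uniform non-projective complete toric variety of dimension $6$. Thus the bound in Theorem B(3) is sharp.*
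2. *Let $X$ be a smooth complete toric variety, homogeneous in codimension $q\ge1$. If $n\le3q+1$, then $X$ is a tower. If $n\le4q+2$, then $X$ is projective. Both bounds are sharp. For $n=4q+3$ there is exactly one non-projective $X$ up to isomorphism.*

### Sources of the method

The Gale-dual approach to H-varieties is that of [AS]. Marked fans are a form of the polyhedral subdivisions of vector configurations [DRS]. Their description by chambers goes back to [OP] and [BH]. For an ordinary smooth fan, passing from $(v_i)$ to $(p_{ij})$ is Ewald's canonical extension [Ew], also called the simplicial wedge or $J$-construction [BBCG, CP]. We need this construction for arbitrary marked fans, together with its converse, and we prove both below.

## 2. Preliminaries

We use standard toric geometry as in [CLS], and the following facts.

**Gale duality** [AS, Section 3]. A family $(v_i)_{i\in I}$ in $\Lambda$ that spans $\Lambda_{\mathbb Q}$ gives an exact sequence
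$$0\to\Lambda^*\to\mathbb Z^I\to A\to0,\qquad u\mapsto(u(v_i))_{i\in I}.$$
Its *Gale dual* is the family $(a_i)$ of images in $A$ of the basis vectors. So the relations among the $a_i$ are exactly $\sum u(v_i)a_i=0$ with $u\in\Lambda^*$. Up to isomorphism, this is a bijection between such families and finite generating families of abelian groups. We write $v_C=(v_i)_{i\in C}$, and similarly $a_C$.

- **(G1)** The family $v_C$ is part of a basis of $\Lambda$ if and only if $a_{I\setminus C}$ generates $A$.
- **(G2)** The $v_i$ positively span $\Lambda_{\mathbb Q}$ if and only if the $a_i$ satisfy no nontrivial relation with nonnegative coefficients. In this case we call $(a_i)$ *positive*.

For the primitive ray generators of a complete toric variety $X$, we have $A=\operatorname{Cl}(X)$ and the $a_i$ are the degrees.

**Atoms.** Let $(a_i)$ be positive. An *atom* is a nonzero element of the monoid $\sum\mathbb Na_i$ that is not a sum of two nonzero elements. The atoms generate this monoid and belong to every generating set.

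**The open orbit.** By (G1), the description of the open orbit in [AS, Theorem 5] takes the following form; compare [Baz, Theorem 3.7].

- **(O)** In a complete toric variety, the torus orbit of a cone $\sigma$ lies in the open $\operatorname{Aut}(X)$-orbit if and only if every atom is the degree of a ray not in $\sigma$.

Applying this to rays gives:

- **(H)** $X$ is an H-variety if and only if every atom is the degree of at least two rays.

**Isomorphisms.** Complete toric varieties are isomorphic as varieties if and only if their fans are isomorphic. This follows from the conjugacy of maximal tori in the automorphism group; see also [Be].

## 3. Three lemmas on marked fans

Reducedness is not assumed in this section. A set $\mathcal C$ of subsets of $I$ is a *cell system* on $(v_i)$ if it satisfies two conditions.

- **(C1)** We have $\emptyset\in\mathcal C$, and each point of $\Lambda_{\mathbb Q}$ lies in $\operatorname{cone}^\circ(v_C)$ for exactly one $C\in\mathcal C$.
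- **(C2)** If $C\in\mathcal C$ and a linear form $u$ is nonnegative on $v_C$, then $\{i\in C:u(v_i)=0\}\in\mathcal C$.

By (C1), a cell system that is contained in another one equals it.

**Lemma 1.** *Taking cells is a bijection from marked fans with vectors $(v_i)$ to cell systems on $(v_i)$.*

*Proof.* In a marked fan, $\sigma=\operatorname{cone}(v_{C_\sigma})$ and $U$ is the union of the cells. So the cells form a cell system and determine the marked fan.

Conversely, let $\mathcal C$ be a cell system and put $\sigma_C=\operatorname{cone}(v_C)$. These cones are closed under taking faces, and their relative interiors partition $\Lambda_{\mathbb Q}$. The minimal face of $\sigma_C$ contains $0$ in its relative interior, so its label is $\emptyset$. Hence $\sigma_C$ is pointed, and $v_i\neq0$ for $i\in C$.

A relative interior point of $\sigma_C\cap\sigma_{C'}$ lies in the relative interior of a face of $\sigma_C$ and of a face of $\sigma_{C'}$. These two faces coincide by (C1), and therefore equal $\sigma_C\cap\sigma_{C'}$. So the cones form a complete fan.

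Let $U$ be the union of the members of $\mathcal C$. Suppose $i\in C'$ and $v_i\in\sigma_C$. By (C2), the unique label of the face $\sigma_C\cap\sigma_{C'}$ contains $i$ and is contained in $C$. Thus $C=\{i\in U:v_i\in\sigma_C\}$. ∎

An ordinary complete fan with its primitive ray generators is the same thing as a marked fan in which every index is simple.

**Lemma 2.** *Let $(v_i)$ span $\Lambda_{\mathbb Q}$, with Gale dual $(a_i)$, and let $\mu_i\ge1$ be arbitrary. The Gale dual of $(p_{ij})$ consists of the $a_i$, each repeated $\mu_i$ times. The map*
$$\mathcal C\mapsto\widetilde{\mathcal C}=\{F\subseteq E:\overline F\in\mathcal C\}$$
*is a bijection from cell systems on $(v_i)$ to cell systems on $(p_{ij})$.*

*Proof.* A linear form on $N$ is a form $u$ on $\Lambda$ together with values $u_{ij}$ such that $\sum_ju_{ij}=u(v_i)$. So $N^*$ is the kernel of the map $\mathbb Z^E\to A$, $e_{ij}\mapsto a_i$. This proves the first claim.

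Every $x\in N_{\mathbb Q}$ has a unique expression
$$x=y+\sum t_{ij}p_{ij},\qquad y\in\Lambda_{\mathbb Q},\quad\min_jt_{ij}=0\ \text{ for all }i.$$
The expressions $x=\sum c_{ij}p_{ij}$ are exactly those with $c_{ij}=t_{ij}+c_i$ and $y=\sum c_iv_i$. In such an expression $c_i=\min_jc_{ij}$. Put $E_C=\bigcup_{i\in C}E_i$. Then
$$x\in\operatorname{cone}^\circ(p_F)\iff y\in\operatorname{cone}^\circ(v_{\overline F})\ \text{ and }\ F=E_{\overline F}\cup\operatorname{supp}(t).\tag{1}$$

Let $\mathcal C$ be a cell system. The set $\operatorname{supp}(t)$ contains no block, so (1) gives (C1) for $\widetilde{\mathcal C}$. If a form $u$ is nonnegative on $p_F$, then it is nonnegative on $v_{\overline F}$. For $i\in\overline F$, it vanishes on $v_i$ exactly when it vanishes on all $p_{ij}$ in that block. This gives (C2). The map is injective because $\overline{E_C}=C$.

Now let $\mathcal D$ be a cell system on $(p_{ij})$, and put $\mathcal C=\{C:E_C\in\mathcal D\}$. Taking $t=0$ in (1) gives (C1) for $\mathcal C$.

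Let $F\in\mathcal D$, and let $u$ be a form on $\Lambda_{\mathbb Q}$ that is nonnegative on $v_{\overline F}$. Extend $u$ to $N_{\mathbb Q}$ as follows.

- For $i\in\overline F$, put $u_{ij}=u(v_i)/\mu_i$.
- For $i\notin\overline F$, put $u_{ij}=1$ when $(i,j)\in F$. Choose the values on the nonempty set $E_i\setminus F$ so that $\sum_j u_{ij}=u(v_i)$.

Condition (C2) for $\mathcal D$ now gives $\{i\in\overline F:u(v_i)=0\}\in\mathcal C$. This proves (C2) for $\mathcal C$. With $u=0$ it also gives $\overline F\in\mathcal C$. Hence $\mathcal D\subseteq\widetilde{\mathcal C}$, and the two systems are equal. ∎

The next lemma is essentially known [OP, BH]; see also [RT] for rank two. We prove it in the form we need.

**Lemma 3.** *Let $(v_i)$ positively span $\Lambda_{\mathbb Q}$, with Gale dual $(a_i)$ in $A$. For $\theta\in\operatorname{cone}^\circ(a_I)$, the set*
$$\mathcal C_\theta=\{C:\theta\in\operatorname{cone}^\circ(a_{I\setminus C})\}$$
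*is a cell system. A marked fan has cell system of this form if and only if $X_\Delta$ is projective. This always holds if $\operatorname{rk}\Lambda\le2$ or $\operatorname{rk}A\le2$.*

*Proof.* Write $\theta=\sum\omega_ia_i$ and put
$$P=\{u\in\Lambda^*_{\mathbb Q}:u(v_i)\le\omega_i\text{ for all }i\}.$$
The expressions of $\theta$ in terms of the $a_i$ are the sums $\sum(\omega_i-u(v_i))a_i$. So $C\in\mathcal C_\theta$ exactly when $C$ is the set of inequalities that are tight at some point of $P$.

The polyhedron $P$ is bounded and has a point where no inequality is tight. The tight sets correspond bijectively to the nonempty faces of $P$, and the corresponding normal cones are the $\operatorname{cone}(v_C)$. This gives (C1). Moving a point slightly in the direction $-u$ gives (C2). The resulting fan is the normal fan of $P$, so it is projective.

Conversely, let $\Delta$ be the normal fan of a polytope $P$. Put $\omega_i=\max_{u\in P}u(v_i)$ for $i\in U$, and take $\omega_i$ larger than this maximum for $i\notin U$. These inequalities define $P$, and their tight sets are the cells. So the cell system is $\mathcal C_\theta$ for $\theta=\sum\omega_ia_i$.

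Complete toric varieties of dimension at most two are projective. It remains to treat $\operatorname{rk}A\le2$.

Let $C$ and $C'$ be cells. The separation lemma [CLS, Lemma 1.2.13] gives a form $u$ that is positive on $v_{C\setminus C'}$, negative on $v_{C'\setminus C}$ and zero on $v_{C\cap C'}$. Then
$$\sum_{i\notin C'}u(v_i)a_i+T\sum_{i\notin C\cup C'}a_i=-\sum_{i\in C'\setminus C}u(v_i)a_i+T\sum_{i\notin C\cup C'}a_i .$$
For $T\gg0$ this shows that $\operatorname{cone}^\circ(a_{I\setminus C'})$ meets $\operatorname{cone}^\circ(a_{I\setminus C})$.

These sets lie in a pointed cone of dimension at most two, so they are cones over intervals of a line. Finitely many pairwise intersecting intervals have a common point. Hence the sets have a common point $\theta$, and $\theta\in\operatorname{cone}^\circ(a_I)$ because $\emptyset$ is a cell. The cell system is contained in $\mathcal C_\theta$, so it equals $\mathcal C_\theta$. ∎

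## 4. Proof of Theorem A

Let $\mathcal M$ be a marked fan with Gale dual $(a_i)$. This family is positive by (G2). Roots of $i$ correspond to expressions of $a_i$ as a nonnegative integer combination of the other $a_j$. A pair of opposite roots corresponds to an equality $a_i=a_j$. Therefore:

- $\mathcal M$ is reduced if and only if the $a_i$ are pairwise distinct;
- in that case, $i$ is rootless if and only if $a_i$ is an atom.

**An index with a root is simple.** Let $u$ be a root of $i$. Then $v_i$ is primitive. Write $v_i=\sum_{j\in C}c_jv_j$, where $C$ is a cell and all $c_j>0$. Applying $u$ shows that $i\in C$ and $c_i\ge1$. So
$$(c_i-1)v_i+\sum_{j\in C\setminus\{i\}}c_jv_j=0$$
is a nonnegative relation among nonzero vectors of a pointed cone. Hence $C=\{i\}$.

**From data to varieties.** Let $(\mathcal M,\mu)$ be a datum. Lemmas 1 and 2 give a marked fan on $(p_{ij})$ whose fan is $\Sigma(\mathcal M,\mu)$. We check that each index $(i,j)$ is simple.

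Every atom occurs at least twice in the Gale dual of $(p_{ij})$, so $p_{ij}$ is primitive by (G1). Let $F=\{(i,j)\}$. If $\mu_i\ge2$, then $\overline F=\emptyset$. If $\mu_i=1$, then $i$ has a root, so $\overline F=\{i\}$ is a cell. In both cases $F$ is a cell.

Thus the $p_{ij}$ are distinct and are exactly the primitive ray generators of a complete fan. By (H), its toric variety is an H-variety.

**From varieties to data.** Let $X$ be any complete toric variety of positive dimension. Let $(a_i)_{i\in I}$ be its distinct degrees, $\mu_i$ their multiplicities, and $(v_i)$ the Gale dual of $(a_i)$.

By Gale duality and Lemma 2, the ray generators of $X$ form a family isomorphic to $(p_{ij})$. By Lemmas 1 and 2, the fan of $X$ comes from a unique marked fan $\mathcal M$ on $(v_i)$. This marked fan is reduced. By (H), the pair $(\mathcal M,\mu)$ is a datum exactly when $X$ is an H-variety.

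The two constructions are mutually inverse and respect isomorphisms. This proves the bijection.

**Properties.** For part 1, the formula for $n$ is the rank of $N$, and $r=\operatorname{rk}A=|I|-d$. The atoms generate $A$, so there are at least $r$ rootless indices. Hence $n\ge d+r$.

For the remaining parts we use one observation:
$$\text{the degrees of the rays outside }F\text{ are the }a_i\text{ with }i\notin\overline F.\tag{2}$$

By (2) and (G1), the cone labelled $F$ is smooth if and only if $v_{\overline F}$ is part of a basis of $\Lambda$. This proves part 2.

By (2), the bijection of Lemma 2 takes $\mathcal C_\theta$ to the corresponding system $\mathcal C_\theta$ on $(p_{ij})$. So part 3 follows from Lemma 3.

By (2) and (O), the torus orbit labelled $F$ lies outside the open orbit if and only if $\overline F$ contains a rootless index $i$. If such a cone is smooth, then $v_{\overline F}$ is part of a basis, so $i$ is simple. Conversely, if $i$ is simple and rootless, then $F=E_i$ gives a smooth torus orbit outside the open orbit. This proves part 4.

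The smallest $F$ with $\overline F=C_\sigma$ is $E_{C_\sigma}$. Its cone has dimension $\dim\sigma+\sum_{i\in C_\sigma}(\mu_i-1)$. For smooth $X$ every subset of a cell is a cell, so the minimum is attained at a singleton. This proves part 5. ∎

## 5. Proof of Theorem B

**Part 1.** A nonzero $\ell\in R$ with no positive entry gives a nontrivial nonnegative relation among the $h_i$. An element whose positive entries sum to $1$ expresses some $h_i$ as a nonnegative integer combination of the others. So the condition on $R$ says exactly that $(h_i)$ is a positive family of distinct atoms.

By (H), the degrees of an H-variety consist of two copies of each atom and a multiset of further nonzero elements of the monoid. Conversely, take any such list of degrees, and group equal ones to obtain $(a_i)$ and $\mu$. Every cell system on the Gale dual of $(a_i)$ then gives a datum.

By Lemma 3 and Theorem A(3), the cell systems giving projective varieties are the $\mathcal C_\theta$. These correspond bijectively to chambers. Finally, an isomorphism of class groups that preserves the degrees permutes the atoms, and it is determined by this permutation. So Theorem A gives the stated bijection. The dimension is $n=2k+s-r=r+2c+s$.

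**Part 2.** The quotient of $A$ by the degrees different from $h_i$ is $\mathbb Z/\delta_i\mathbb Z$. By (G1), the vector of the marked fan corresponding to $h_i$ is primitive exactly when $\delta_i=1$. Its index forms a cell of $\mathcal C_\theta$ exactly when $\theta$ lies in $\operatorname{cone}^\circ$ of the degrees different from $h_i$. Now apply Theorem A(4).

**Part 3.** If $X$ is not projective, Lemma 3 and Theorem A(3) give $d\ge3$ and $r\ge3$. Then $n\ge d+r\ge6$.

For $n=4$ and $n=5$, the equation $r+2c+s=n$ with $r\ge1$ has six and nine solutions respectively. They are the rows of the table.

If $c=1$, then $R=\mathbb Z\ell$ with $\ell$ as in row 4. For $k=2$ and $k=3$, a permutation and a change of sign bring $\ell$ to the forms in rows 2 and 8. Using the relation, each element of the monoid has a unique expression with $y_j<\beta$ in row 2, and with $z<\gamma$ in row 8.

In row 7, positivity says that $R^\perp$ is spanned by a vector with positive entries. The remaining condition on $R$ is (d).

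It remains to identify the chambers. They are evident when $r\le2$ and in row 6.

In row 4, the Gale dual of $(h_i)$ is $(\ell_i)$ in $\mathbb Z$. A marked fan on this family is a choice of $U=J_+\cup J_-$, and its cells are $\emptyset$, $J_+$ and $J_-$. Lemma 3 gives (b).

In row 5, the Gale dual of $(w_1,h_1,\dots,h_k)$ is $(-1,x_1,\dots,x_k)$ in $\mathbb Z$. The same argument gives (c).

In row 9, the cross-section of each $\operatorname{cone}^\circ(B)$ is a union of vertices, open edges and open regions of the diagram. So each of these pieces lies in one chamber. A chamber determines the dimension of the pieces it contains. Since a chamber is convex, it contains only one piece. This gives (e). ∎

## 6. Proof of Theorem C

### Part 1

Let $Z$ be a smooth complete toric variety. Section 4 attaches to $Z$ a reduced marked fan $\mathcal M$ and multiplicities $\mu$, which together determine $Z$. The pair $(\mathcal M,2\mu)$ is a datum, and it determines $(\mathcal M,\mu)$. By Theorem A this defines an injection into H-varieties.

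The class group depends only on $\mathcal M$. So do smoothness and projectivity, by (2), (G1) and Lemma 3. This proves part 1.

### Results used for part 2

A *primitive collection* is a minimal set of ray generators not contained in a cone. We use the following facts on smooth complete toric varieties.

- Those with Picard number at most $3$ are projective [KS]. Those with Picard number at most $2$ are towers [Kl].
- Such a variety is a tower if and only if its primitive collections are pairwise disjoint [Bat, Corollary 4.4].
- Suppose the Picard number is $3$ and the variety is not a tower. By [Bat, Theorems 5.7 and 6.6], the ray generators split into nonempty sets $G_\alpha$, $\alpha\in\mathbb Z/5$, and the primitive collections are the sets $G_\alpha\cup G_{\alpha+1}$. Write $G_2=\{z_j\}$ and $G_3=\{t_i\}$, and let $S_\alpha$ be the sum of the vectors in $G_\alpha$. After a symmetry of the pentagon, there are $b_i,c_j\in\mathbb N$ such that
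$$S_0+S_1=\sum c_jz_j+\sum(b_i+1)t_i,\qquad S_1+S_2=S_4,\qquad S_3+S_4=S_1.\tag{3}$$

**Lemma 4.** *A smooth H-variety is a tower if and only if its core is a tower.*

*Proof.* The primitive collections of $X$ are the sets $E_P$, where $P$ is a minimal subset of $I$ that is not a cell. Such a set $P$ is a primitive collection of $Y$ or a singleton outside $U$. So the primitive collections of $X$ are pairwise disjoint exactly when those of $Y$ are. ∎

### Towers

Let $X=\mathbb P_B(L_0\oplus\dots\oplus L_e)$. Then $\operatorname{Cl}(X)=\operatorname{Cl}(B)\oplus\mathbb Z\xi$, and the degrees are those of $B$ together with the classes $\xi+[L_j]$.

Comparing coefficients of $\xi$, we see that the atoms are those of $B$ and the classes $\xi+[L_j]$ with $L_j$ minimal. By (H) and induction, a tower is an H-variety exactly when it is of type (T).

### The varieties (P) are smooth

They are H-varieties by Theorem B. Put $f=h_1+h_2$. Let $G_0,\dots,G_4$ be the sets of rays whose degrees are, respectively,
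$$f,\qquad h_1,\qquad g_j\ (j\text{ odd}),\qquad g_j\ (j\text{ even}),\qquad h_2.$$
We claim that, for a set $J$ of rays, $\theta$ lies in $\operatorname{cone}^\circ$ of the degrees of $J$ exactly when $J$ meets every $G_\alpha\cup G_{\alpha+1}$.

Use coordinates $(x,y,z)$ in the basis $h_1,h_2,h_3$. For $\alpha=0,\dots,4$ consider, in this order, the linear forms
$$x-(T-1)z,\qquad x-y,\qquad z,\qquad y+z-x,\qquad y-(T-1)z.$$
Each form is positive on $\theta$ and nonpositive on all degrees outside $G_\alpha\cup G_{\alpha+1}$. This proves necessity.

Conversely, suppose $J$ meets all five unions. Then it contains a triple of degrees of one of the forms
$$\{g_{2a},g_{2b+1},f\},\quad\{g_{2a},h_1,f\},\quad\{g_{2b+1},h_2,f\},\quad\{g_{2a},h_1,h_2\},\quad\{g_{2b+1},h_1,h_2\}.$$
Each triple is a basis of $\mathbb Z^3$. Moreover,
$$\begin{aligned}\theta&=\tfrac12g_{2a}+\tfrac12g_{2b+1}+\left(T-\tfrac{a+b}2\right)f\\&=g_{2a}+\tfrac12h_1+(T-a)f\\&=g_{2b+1}+\tfrac12h_2+\left(T-b-\tfrac12\right)f.\end{aligned}$$
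Substituting $f=h_1+h_2$ in the last two lines covers the last two triples. So $\theta$ is interior to the cone of each triple, and the claim follows.

By (G1), the fan is smooth. Its primitive collections are the sets $G_\alpha\cup G_{\alpha+1}$.

### The case $r\le3$

Let $X$ be a smooth H-variety with $r\le3$ that is not a tower. Then $r=3$. The three relations (3) define a homomorphism $\operatorname{Cl}(X)\to\mathbb Z^3$. It sends the degrees of $G_0,\dots,G_4$ to
$$(1,0,0),\quad(1,1,-1),\quad(-c_j,1,0),\quad(-b_i-1,0,1),\quad(0,-1,1).$$
It is surjective, hence an isomorphism.

Put $\eta=(1,1,-1)$ and $\eta'=(0,-1,1)$. The degree of $G_0$ is $\eta+\eta'$. The degrees of $G_2$ and $G_3$ lie in the two-sided sequence
$$\dots,\ (m,0,1),\ (m+1,1,0),\ (m+1,0,1),\ \dots,$$
whose consecutive differences are alternately $\eta$ and $\eta'$.

Let $h_3$ be the first term of this sequence that is a degree. If it comes from $G_3$, put $(h_1,h_2)=(\eta,\eta')$. Otherwise put $(h_1,h_2)=(\eta',\eta)$ and relabel the sets by $\alpha\mapsto-\alpha$.

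Then $h_1,h_2,h_3$ is a basis, and the degrees of the sets $G_\alpha$ are as in the previous subsection. The atoms are $h_1,h_2,h_3$, and each occurs at least twice by (H). So $X$ has the same degrees and primitive collections as a variety of type (P). It is therefore that variety.

### The case $r\ge n-2$

Let $X$ be a smooth H-variety with $r\ge n-2$ that is not a tower. Theorem A(1) gives $d\le n-r\le2$. By Lemma 4, the core is a surface with at least five rays. Hence $n=d+r$.

There are then exactly $r$ rootless indices, each with $\mu_i=2$. The other two indices have $\mu_i=1$, and they are simple because they have roots.

The $r$ atoms form a basis of $A$, and the two other degrees are nonnegative combinations of them. Dually, the two vectors with roots form a basis $e_1,e_2$ of $\Lambda$, and all other $v_i$ lie in $\mathbb Z^2_{\le0}$.

By smoothness, the ray following $e_2$ counterclockwise is $(-1,-a)$, and the ray preceding $e_1$ is $(-b,-1)$, with $a,b\ge0$. These rays are distinct and occur in this order in the negative quadrant. Hence $1-ab>0$. Exchanging coordinates if necessary, we may assume $a=0$. This is type (S).

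Conversely, consider (S). A nontrivial smooth subdivision of a smooth two-dimensional cone contains the ray through the sum of its generators. So $(-1,0)$, $(-b-1,-1)$ and $(-b,-1)$ are ray generators.

The degrees of the vectors in $\mathbb Z_{\le0}^2$ form a basis of $A$. In this basis the degrees of $e_1$ and $e_2$ are nonnegative vectors $(1,b+1,b,\dots)$ and $(0,1,1,\dots)$. They are distinct and are not atoms. So (S) is a datum, and its variety is smooth by Theorem A(2).

If $n\le6$, then $r\le3$ or $r\ge n-2$. This completes the proof of Theorem C. ∎

### The lists for $n=4,5$

Types (P) and (S) require $n\ge5$. For $n=5$ both have $r=3$, so all non-towers are of type (P), with $s=2$.

In a tower of type (T), a step with fibre $\mathbb P^1$ is a trivial bundle, so it can be moved to the bottom. After twisting, a step with fibre $\mathbb P^2$ is $B[L]$ with $L$ effective. A step with fibre $\mathbb P^3$ is $B[L,L']$ with $L,L'$ effective, or $B[M,M]$ with neither $M$ nor $M^{-1}$ effective. Over a projective space, line bundles are totally ordered.

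The possible sequences of fibre dimensions for $n=4$ are
$$(4),\ (1,3),\ (2,2),\ (1,1,2),\ (1,1,1,1).$$
For $n=5$ they are
$$(5),\ (1,4),\ (2,3),\ (3,2),\ (1,1,3),\ (1,2,2),\ (1,1,1,2),\ (1,1,1,1,1).$$
These give the lists in the introduction.

## 7. Proof of Theorem D

Let $e_1,e_2,e_3$ be a basis of $\mathbb Z^3$. Put $f=-e_1-e_2-e_3$ and $f_i=f+e_i$. Oda's threefold $W$ has the maximal cones
$$\langle e_1,e_2,e_3\rangle,\quad\langle e_i,e_{i+1},f_{i+1}\rangle,\quad\langle e_i,f_i,f_{i+1}\rangle,\quad\langle f,f_i,f_{i+1}\rangle\qquad(i\in\mathbb Z/3).$$
It is the only smooth complete non-projective toric threefold of Picard number $4$. This follows from the classification in [Oda, §9]; see [FS, Example 4.1].

**Part 1.** Since $f_1+f_2+f_3=2f$, the three maximal cones containing $f$ subdivide $\langle f_1,f_2,f_3\rangle$. Replace them by that cone, and call the resulting complete fan $\Delta$.

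We have $e_{i+1}+f_i=e_i+f_{i+1}$. The two vectors on the right lie in a common cone, and the two on the left do not. A strictly convex piecewise linear function $\varphi$ on $\Delta$ would therefore satisfy
$$\varphi(e_{i+1})+\varphi(f_i)>\varphi(e_i)+\varphi(f_{i+1}).$$
Summing over $i$ gives a contradiction. So $X_\Delta$ is not projective.

Mark $\Delta$ with the six vectors $e_i$ and $2f_i$, and take $U=I$. The degrees $h_i$ of the vectors $2f_i$ form a basis of $A$. The degree of $e_i$ is $2h_{i+1}+2h_{i+2}$. So the marked fan is reduced, and exactly the $e_i$ have roots.

Put $\mu=1$ on the $e_i$ and $\mu=2$ on the $2f_i$. Only the $e_i$ are simple. By Theorem A, the resulting variety has dimension $6$, is uniform, and is not projective.

**Part 2.** Let $\rho$ be the Picard number of the core $Y$, and put $g=|I\setminus U|$. Then $r=\rho+g$. There are at least $r$ rootless indices, so at least $\rho$ of them lie in $U$. These have $\mu_i\ge q+1$ by Theorem A(5). The indices outside $U$ are not simple, so they are rootless and have $\mu_i\ge2$. Therefore
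$$n\ge d+q\rho+g.\tag{4}$$

If $X$ is not a tower, then neither is $Y$, by Lemma 4. So $d\ge2$ and $\rho\ge3$, and (4) gives $n\ge3q+2$. For equality, take a five-ray fan from (S) with no additional vectors. Put $\mu=q+1$ on its three rootless rays and $\mu=1$ on the other two.

If $X$ is not projective, then neither is $Y$. So $d\ge3$, and $\rho\ge4$ by [KS]. Then (4) gives $n\ge4q+3$. Equality forces $d=3$, $\rho=4$ and $g=0$, and hence $Y\cong W$.

On $W$, the degrees $[f],[f_1],[f_2],[f_3]$ form a basis of the class group, and
$$[e_i]=[f]+[f_{i+1}]+[f_{i+2}].$$
So the fan of $W$ is reduced, and its rootless rays are $f,f_1,f_2,f_3$. The equality $n=4q+3$ forces $\mu=q+1$ on these four rays and $\mu=1$ on the others.

By Theorem A, this datum does define a smooth non-projective variety of dimension $4q+3$ that is homogeneous in codimension $q$. It is therefore the only one. ∎
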